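\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A criterion of extendability by continuity for translation invariant valuations on polytopes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}
\def\cp{\mathcal{P}}
\def\ck{\mathcal{K}}
\def\cu{\mathcal{U}}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{ Q.E.D.\par\medskip}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

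\begin{document}
\maketitle

\begin{abstract}
A continuous function $f$ of a $k$-dimensional subspace of $\RR^n$ and a unit normal to it defines a valuation $\phi_f$ on polytopes. For all $n$ and $k$ we show that $\phi_f$ extends continuously to convex bodies if and only if $f$ is quadratic in the Pl\"ucker coordinates of the subspace. On polytopes $\phi_f$ is always Hausdorff continuous, so such continuity does not imply extendability. We then give a necessary and sufficient condition of extendability for an arbitrary translation invariant valuation on polytopes. It rests on the theorem that every $GL_n(\RR)$-smooth valuation of degree $1\le k\le n-1$ on polytopes has the form $\phi_f$.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction.}

This paper determines which translation invariant valuations on convex polytopes are restrictions of continuous valuations on convex bodies. We first treat the construction studied by Alesker \cite{alesker}, in every dimension and degree, and then reduce the general case to it. The results are Theorems \ref{T:flag}, \ref{T:cont}, \ref{T:general} and \ref{T:smooth}.

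Let $V=\RR^n$, with unit ball $B$ and unit sphere $S$, and let $G=GL(V)$. We write $\ck(V)$ for the space of non-empty compact convex sets with the Hausdorff metric, and $\cp(V)$ for the subspace of polytopes. A \emph{valuation} on either space is a complex valued function $\phi$ such that $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is convex. We say that a valuation on $\cp(V)$ \emph{extends} if it is the restriction of a continuous function on $\ck(V)$. That function is then a valuation too.

For $1\le k\le n-1$ let $X_k$ be the manifold of flags $(E,u)$, where $E$ is a $k$-dimensional linear subspace and $u\in S\cap E^\perp$. For $f\in C(X_k)$ put
\begin{equation}\label{E:phi}
\phi_f(P)=\sum_{F}\vol_k(F)\int_{\gamma_F}f(\bar F,u)\,du=:\int_{X_k}f\,d\mu_P .
\end{equation}
The sum is over the $k$-faces of $P$, the subspace $\bar F$ is parallel to $F$, the set $\gamma_F$ consists of the outer unit normals at $F$, and $du$ is the $(n-1-k)$-dimensional Hausdorff measure. This is a translation invariant $k$-homogeneous valuation on $\cp(V)$. For $k=n-1$ it always extends.

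Alesker \cite{alesker} and Hinderer, Hug and Weil \cite{hhw} showed that for $1\le k\le n-2$ it need not extend. Both papers also give sufficient conditions. Necessary and sufficient conditions were found in two cases. For $n=3$, $k=1$ and $f$ smooth and even in $u$, Alesker proved that $\phi_f$ extends exactly when $f$ comes from a differential form integrated over the normal cycle. For $f$ independent of $u$, Wannerer \cite{wannerer} proved that $\phi_f$ extends exactly when $f$ is a quadratic form in the Pl\"ucker coordinates of $E$.

\begin{definition}
A function $f\in C(X_k)$ is \emph{quadratic} if for each $u\in S$ there is a complex valued quadratic form $q_u$ on $\wedge^k u^\perp$ such that $f(E,u)=q_u(v_1\wedge\dots\wedge v_k)$ for every $E\subset u^\perp$ and every orthonormal basis $v_1,\dots,v_k$ of $E$.
\end{definition}

\begin{theorem}\label{T:flag}
Let $1\le k\le n-1$ and $f\in C(X_k)$. Then $\phi_f$ extends if and only if $f$ is quadratic.
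\end{theorem}

Smooth quadratic functions are exactly those coming from differential forms (Lemma \ref{L:forms}). Thus Alesker's description holds for all $n$ and $k$, without a parity assumption. The new part of the theorem is necessity. Sufficiency is essentially contained in \cite{alesker} and \cite{hhw}.

It was asked in \cite[Section 1]{hhw} whether a valuation which is Hausdorff continuous on $\cp(V)$ must extend; the difficulty of finding a counterexample is noted again in \cite{knoerr1}. The answer is negative.

\begin{theorem}\label{T:cont}
For every $f\in C(X_k)$ the valuation $\phi_f$ is continuous on $\cp(V)$ in the Hausdorff metric. Hence for each $1\le k\le n-2$ there are continuous translation invariant $k$-homogeneous valuations on $\cp(V)$ which do not extend.
\end{theorem}

The valuations $\phi_f$ are a special case of McMullen's construction of all weakly continuous translation invariant valuations \cite{mcmullen83}. Problem 1.1 of \cite{wannerer} asks for a criterion of extendability in that generality. An extendable translation invariant valuation is a sum of homogeneous ones of degrees $0,\dots,n$. Such a sum extends if and only if each summand does, because the summands are linear combinations of the valuations $P\mapsto\phi(jP)$. In degrees $0$ and $n$ one has just the constants and the multiples of the volume. So we consider degrees $1\le k\le n-1$.

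For a polytope $Q\subset\RR^{n-1}$ let $Q_t=\conv(Q\cup\{te_n\})$ be the pyramid of height $t$ over $Q$. By a \emph{cross-polytope} we mean $\conv\{\pm v_1,\dots,\pm v_{n-1}\}$, where $v_1,\dots,v_{n-1}$ is any basis of $\RR^{n-1}$.

\begin{theorem}\label{T:general}
Let $\phi$ be any translation invariant $k$-homogeneous valuation on $\cp(V)$, $1\le k\le n-2$. Then $\phi$ extends if and only if
\begin{equation}\tag{U}
\sup_{P\subset B}|\phi(gP)-\phi(P)|\to0\quad\text{as }g\to 1\text{ in }G,
\end{equation}
and for every cross-polytope $Q$
\begin{equation}\tag{Q}
\int_{SO(n)}|\phi(gQ_t)-\phi(gQ)|\,dg=o(t^{\,n-1-k})\quad\text{as }t\to0^+ .
\end{equation}
For $k=n-1$, condition {\rm(U)} alone is necessary and sufficient.
\end{theorem}

Let $\cu_k=\cu_k(V)$ be the space of translation invariant $k$-homogeneous valuations on $\cp(V)$ satisfying (U). Taking a dilation for $g$ shows that $\|\phi\|:=\sup_{P\subset B}|\phi(P)|$ is finite on $\cu_k$. With this norm $\cu_k$ is a Banach space on which $G$ acts continuously by $\phi^g(P):=\phi(gP)$. Let $\cu_k^\infty$ be the Fr\'echet space of smooth vectors, that is, of those $\phi$ for which $g\mapsto\phi^g$ is infinitely differentiable. Most of the paper is devoted to the following theorem.

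\begin{theorem}\label{T:smooth}
For $1\le k\le n-1$ one has $\cu_k^\infty=\{\phi_f\,|\,f\in C^\infty(X_k)\}$. In particular the valuations $\phi_f$ are dense in $\cu_k$.
\end{theorem}

\begin{remark}
(1) Neither condition in Theorem \ref{T:general} can be omitted. Every $\phi_f$ satisfies (U). By Theorems \ref{T:cont} and \ref{T:smooth}, condition (U) implies continuity on $\cp(V)$, but it cannot be replaced by that continuity (Example \ref{Ex:cap}).

(2) Knoerr \cite{knoerr1} asks whether the continuous translation invariant valuations on $\cp(V)$ which are invariant under a compact group transitive on $S$ form a finite dimensional space. In general they do not. Take $V=\CC^q$, $q\ge2$, $k=2$, and let $f$ be any continuous function of the K\"ahler angle of $E$. Then $\phi_f$ is $U(q)$-invariant, it is continuous by Theorem \ref{T:cont}, and its values on polygons determine $f$.

(3) For $n=3$, $k=1$ the paper \cite{alesker} also computes the lengths of the representations involved. We do not study lengths here.
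\end{remark}

Theorem \ref{T:flag} is proved by placing many small flat pyramids on one polytope. Flattening a simplex and averaging over signs appear in \cite{wannerer}, where they lead to a relation of the same type as the vanishing of (\ref{E:sigma}) below. The proof of Theorem \ref{T:cont} is in the spirit of Reshetnyak's continuity theorem \cite{reshetnyak}. For Theorem \ref{T:smooth} we use positivity and an invariant mean in degree one. In higher degrees we use a substitute for the Goodey--Weil distribution \cite{goodey-weil} which also records directions of edges. Averaging over groups is applied to valuations on polytopes, for other purposes, in \cite{knoerr1}, \cite{knoerr2}.

Section \ref{S:flag} contains the proofs of Theorems \ref{T:flag} and \ref{T:cont}. In Section \ref{S:general} we deduce Theorem \ref{T:general} from Theorem \ref{T:smooth}. Section \ref{S:reminder} collects background material. Theorem \ref{T:smooth} is proved in Section \ref{S:one} for $k=1$ and in Section \ref{S:higher} for $k\ge2$.

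Throughout, $d=n-1$, $m=n-1-k$, and $h_K$ is the support function of $K$.

\section{Proof of the results on the valuations $\phi_f$.}\label{S:flag}

For a simple $k$-vector $w\ne0$ spanning $E$ and for $0\neq u\in E^\perp$ put
$$\hat f(w,u)=|w|^2|u|^{k-n}f(E,u/|u|),\qquad \hat f(0,u)=0 .$$
If $|w|=1$, then $g\in G$ multiplies volumes in $E$ by $|gw|$, and $g^{-T}$ multiplies volumes in $E^\perp$ by $|gw|/|\det g|$. Therefore
\begin{equation}\label{E:action}
(\phi_f)^g=\phi_{f^g},\qquad \widehat{f^g}(w,u)=|\det g|^{-1}\hat f(gw,g^{-T}u).
\end{equation}
The mass of $\mu_P$ is a constant multiple of the intrinsic volume $V_k(P)$, so $\|\phi_f\|\le C\|f\|_\infty$. Hence $f\mapsto\phi_f$ maps $C(X_k)$ continuously to $\cu_k$, and $C^\infty(X_k)$ continuously to $\cu_k^\infty$.

An extendable valuation is uniformly continuous on the polytopes in any ball, so it satisfies (U). The extendable valuations form a closed subspace of $\cu_k$.

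The normal cycle $N(K)\subset V\times S$ consists of the pairs $(x,u)$ such that $u$ is an outer unit normal to $K$ at $x$. For every smooth $(n-1)$-form $\omega$ on $V\times S$, the function $K\mapsto\int_{N(K)}\omega$ is a continuous valuation on $\ck(V)$; see \cite{alesker-fu}.

\begin{lemma}\label{L:forms}
If $\omega$ is smooth, translation invariant and of bidegree $(k,m)$, then $\int_{N(P)}\omega=\phi_f(P)$ for a smooth quadratic $f$. Every smooth quadratic $f$ arises in this way. For every continuous quadratic $f$ the valuation $\phi_f$ extends.
\end{lemma}
{\bf Proof.} Define the isomorphism $*\colon\wedge^m u^\perp\to\wedge^k u^\perp$ by $\la w,*w'\ra=\det(u\wedge w\wedge w')$. Only the pieces $F\times\gamma_F$ of $N(P)$ with $\dim F=k$ contribute to the integral. They give $\phi_f(P)$ with $\hat f(w,u)=\omega_u(w,*^{-1}w)$ for $u\in S$, and this $f$ is quadratic.

Conversely, a smooth quadratic $f$ can be written as $\hat f(w,u)=\la A(u)w,w\ra$ with a smooth field $A$ of symmetric endomorphisms of $\wedge^ku^\perp$. (Choose $A(u)$ orthogonal to the forms which vanish on simple vectors.) Then $f$ comes from the form
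\begin{equation}\label{E:omega}
\omega_A(w,w')=\la A(u)\,\mathrm{pr}(w),*w'\ra ,
\end{equation}
where $\mathrm{pr}$ is the orthogonal projection of $\wedge^kV$ to $\wedge^ku^\perp$. Finally, convolution over $SO(n)$ approximates a continuous quadratic function uniformly by smooth quadratic ones. \qed

Recall that if $\min(h_K,h_L)=h_M$ for $K,L,M\in\ck(V)$, then $K\cup L$ is convex and $K\cap L=M$.

\begin{lemma}\label{L:packing}
Let $1\le k\le n-2$. If $\phi\in\cu_k$ extends, then it satisfies {\rm(Q)}.
\end{lemma}
{\bf Proof.} Fix $Q$ and a large constant $\Lambda$. For small $t$ choose at least $c_0t^{-d}$ points $u_\alpha\in S$ at mutual distances at least $\Lambda t$, where $c_0>0$ does not depend on $t$. Choose $g_\alpha\in SO(n)$ with $g_\alpha e_n=u_\alpha$. Consider the pyramids $\Pi_\alpha=u_\alpha+tg_\alpha Q_t$ and their bases $B_\alpha=u_\alpha+tg_\alpha Q$.

Suppose that $u\in S$ and $h_{\Pi_\alpha}(u)>h_{B_\alpha}(u)$. With a constant $c$ depending only on $Q$ we have $|u-u_\alpha|\le ct$, and so $h_{B_\alpha}(u)\ge1-c^2t^2/2$. For $\beta\ne\alpha$ put $s=|u-u_\beta|\ge(\Lambda-c)t$. If $\Lambda$ is large enough, then
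$$h_{\Pi_\beta}(u)\le1-s^2/2+cts+t^2<h_{B_\alpha}(u).$$

For a set $J$ of indices let $P_J$ be the convex hull of all the bases and of the $\Pi_\beta$ with $\beta\in J$. The last inequality gives $\min(h_{P_J},h_{\Pi_\alpha})=h_{B_\alpha}$ for $\alpha\notin J$. Hence $P_J\cup\Pi_\alpha=P_{J\cup\{\alpha\}}$ and $P_J\cap\Pi_\alpha=B_\alpha$. Writing $\Delta_t(g)=\phi(gQ_t)-\phi(gQ)$, we get
$$\phi(gP_J)-\phi(gP_\emptyset)=t^k\sum_{\alpha\in J}\Delta_t(gg_\alpha),\qquad g\in SO(n).$$
The polytopes $P_J$ and $P_\emptyset$ lie in $2B$ and are at distance at most $t^2$. So the left side tends to $0$ uniformly in $J$ and $g$. Choosing $J$ according to the signs of the real and imaginary parts, we obtain $t^k\sum_\alpha|\Delta_t(gg_\alpha)|\to0$ uniformly in $g$. Integration over $g$ gives $t^{k-d}\int|\Delta_t|\to0$. \qed

Let $u\in S$ and $v_1,\dots,v_d\in u^\perp$. Write $v_I=\bigwedge_{i\in I}v_i$ for $I\subset\{1,\dots,d\}$, and put
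\begin{equation}\label{E:sigma}
\sigma_f(u;v)=\sum_{|J|=k+1}\Big(\sum_{j\in J}\hat f(v_{J\setminus j},u)-\frac1{2^{k+1}}\sum_{\eps\in\{\pm1\}^J}\hat f\big(\sum_{j\in J}\eps_jv_{J\setminus j},u\big)\Big).
\end{equation}

\begin{lemma}\label{L:pyramid}
Let $1\le k\le n-2$, $f\in C(X_k)$, $Q=\conv\{\pm v_1,\dots,\pm v_d\}$ and $g\in SO(n)$. Then
$$\lim_{t\to0^+}\frac{\phi_f(gQ_t)-\phi_f(gQ)}{t^m}=\frac{2^d}{m\,k!\,|v_1\wedge\dots\wedge v_d|}\,\sigma_f(ge_n;gv).$$
\end{lemma}
{\bf Proof.} By (\ref{E:action}) we may assume that $g=1$ and $v_i=e_i$. For a proper face $F$ of $Q$ let $F^\circ$ be the dual face of the cube $[-1,1]^d$. We have $h_{Q_t}(x,s)=\max(h_Q(x),ts)$. So, in passing from $Q$ to $Q_t$, a $k$-face $F$ loses the normals $(x,1)$ with $x\in t\conv(\{0\}\cup F^\circ)$. Each $(k-1)$-face $F'$ produces a new $k$-face $\conv(F'\cup\{te_n\})$, whose normals are the $(x,1)$ with $x\in tF'^\circ$.

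For $F'=\conv\{\eps_ie_i\,|\,i\in I\}$ the volume of the new face tends to $1/k!$, and $\vol_m F'^\circ=2^m$. Hence the new faces contribute $\frac{2^d}{k!}\sum_{|I|=k}\hat f(e_I,e_n)$ to the limit.

For $F=\conv\{\eps_je_j\,|\,j\in J\}$ we have
$$\vol_kF=\frac{\sqrt{k+1}}{k!},\qquad \vol_m\conv(\{0\}\cup F^\circ)=\frac{2^{m-1}\sqrt{k+1}}m .$$
The subspace $\bar F$ is spanned by the $k$-vector $\sum_j\pm\eps_je_{J\setminus j}$, with alternating signs, whose length is $\sqrt{k+1}$. So $F$ contributes $-\frac{2^{m-1}}{m\,k!}\hat f(\sum_j\pm\eps_je_{J\setminus j},e_n)$. It remains to sum, noting that each $I$ lies in exactly $m$ sets $J$. \qed

The proof also shows that $\mu_{gQ_t}-\mu_{gQ}$ is concentrated near the finitely many flags which occur in $\sigma_f(ge_n;gv)$. Thus $f$ needs to be defined and continuous only near those flags.

\begin{proposition}\label{P:Q}
Let $1\le k\le n-2$ and $f\in C(X_k)$. If $\phi_f$ satisfies {\rm(Q)}, then $f$ is quadratic.
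\end{proposition}
{\bf Proof.} By Lemma \ref{L:pyramid}, Fatou's lemma and continuity, $\sigma_f(u;v)=0$ for all $u\in S$ and all $v_1,\dots,v_d\in u^\perp$. Fix $u$ and omit it from the notation. Put $v_j=0$ for $j>k+1$. Then all terms of (\ref{E:sigma}) with $J\ne\{1,\dots,k+1\}$ vanish. Replace $v_1,v_2$ by $sv_1,sv_2$, divide by $s^2$, and let $s\to0$. With $z=v_3\wedge\dots\wedge v_{k+1}$ the result is
$$\hat f((v_1+v_2)\wedge z)+\hat f((v_1-v_2)\wedge z)=2\hat f(v_1\wedge z)+2\hat f(v_2\wedge z).$$
A continuous solution of the parallelogram law is a quadratic form. Hence $\hat f(v_1\wedge\dots\wedge v_k)$ is a quadratic form in each $v_i$, and so it is a polynomial in $(v_1,\dots,v_k)$. It is invariant under $SL_k$. By the first fundamental theorem of invariant theory \cite{weyl} it is a polynomial, necessarily homogeneous of degree two, in $v_1\wedge\dots\wedge v_k$. \qed

{\bf Proof of Theorem \ref{T:flag}.} Sufficiency is Lemma \ref{L:forms}. For $k=n-1$ every $f$ is quadratic. For $k\le n-2$ necessity follows from Lemma \ref{L:packing} and Proposition \ref{P:Q}. \qed

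{\bf Proof of Theorem \ref{T:cont}.} Let $P_j\to P$ in $\cp(V)$. The positive measures $\mu_{P_j}$ have bounded masses, so it suffices to show that every weak limit point $\mu$ equals $\mu_P$.

Let $w_E$ be a unit $k$-vector spanning $E$. By Lemma \ref{L:forms}, $\mu$ and $\mu_P$ agree on the functions $\la A(u)w_E,w_E\ra$ with $A$ continuous. Hence they agree on such functions with $A$ bounded and Borel. Taking $A$ scalar shows that they have the same image on $S$. This image is concentrated on the relative interiors of the $\gamma_F$, $\dim F=k$, which are disjoint.

Now take the function which equals $\la w_E,w_E\ra-\la w_E,w_{\bar F}\ra^2$ for $u$ in the relative interior of $\gamma_F$, and is zero for other $u$. It is non-negative, and its integral against $\mu_P$, hence against $\mu$, is zero. So over that set $\mu$ is concentrated on $E=\bar F$. Thus $\mu=\mu_P$.

For $k\le n-2$ there are non-quadratic $f$, and Theorem \ref{T:flag} gives the second assertion. \qed

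\section{The general criterion.}\label{S:general}

{\bf Proof of Theorem \ref{T:general}, assuming Theorem \ref{T:smooth}.} Necessity was shown in Section \ref{S:flag}. For $k=n-1$ all the $\phi_f$ extend, and they are dense in $\cu_k$. So let $k\le n-2$, and let $\phi\in\cu_k$ satisfy (Q).

For a polynomial function $\rho$ on $SO(n)$ consider the bounded operator $T_\rho\psi=\int_{SO(n)}\rho(g)\psi^g\,dg$ on $\cu_k$. Since $SO(n)$ is transitive on $X_k$, the functions $\int\rho(g)f^g\,dg$, $f\in C(X_k)$, lie in a finite dimensional space of smooth functions. As the $\phi_f$ are dense in $\cu_k$, it follows that $T_\rho\phi=\phi_f$ for some $f$ in that space.

By Fubini's theorem $T_\rho\phi$ satisfies (Q). So it extends, by Proposition \ref{P:Q} and Lemma \ref{L:forms}. When $\rho$ runs through a polynomial approximate identity, $T_\rho\phi\to\phi$ in norm. Hence $\phi$ extends. \qed

\begin{example}\label{Ex:cap}
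Let $1\le k\le n-2$ and $\Omega=\{u\in S\,|\,u_n>1/2\}$. Define $\phi$ by (\ref{E:phi}) with $f=1_\Omega(u)$. Then $\phi(P)$ is a multiple of the area measure $S_k(P,\Omega)$. Area measures are weakly continuous, and $S_k(P,\partial\Omega)=0$ for every polytope, so $\phi$ is continuous on $\cp(V)$. It satisfies (Q) by dominated convergence, since $f$ is bounded and is locally constant off $\partial\Omega$.

Consider the circular cones with base $B\cap\RR^{n-1}$ whose lateral normals have $u_n=s$. A continuous extension of $\phi$ would vanish on them for $s<1/2$, and would be bounded away from zero as $s\downarrow1/2$. So $\phi$ does not extend.
\end{example}

\section{Reminder on mixed functionals and smooth vectors.}\label{S:reminder}

Let $PL$ be the linear span of the support functions of polytopes. It consists of the continuous functions on $V$ which are linear on the cones of some finite polyhedral fan. Their supports are regarded as subsets of $S$. Using the hat functions of fine simplicial fans, one can write any $p\in PL$ as a sum of elements with arbitrarily small supports. The group $G$ acts by $(gp)(u)=p(g^Tu)$, so that $gh_P=h_{gP}$. We identify $P$ with $h_P$, and we write $I_v=[-v/2,v/2]$.

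Let $\phi\in\cu_k$. By McMullen's theorem \cite{mcmullen77}, $\phi(\sum\lambda_iP_i)$ is a homogeneous polynomial of degree $k$ in rational $\lambda_i\ge0$, and its coefficients are valuations in each $P_i$. The coefficient of $\lambda_1\cdots\lambda_k$ is
$$\phi[P_1,\dots,P_k]=\sum_{J\subset\{1,\dots,k\}}(-1)^{k-|J|}\phi\Big(\sum_{j\in J}P_j\Big).$$
It is symmetric and Minkowski additive in each variable, and $\phi[P,\dots,P]=k!\,\phi(P)$. It is bounded by $C\|\phi\|$ when all $P_i\subset B$. Hence it is homogeneous for positive real scalars, and it extends to a $k$-linear form on $PL$. In particular, elements of $\cu_1$ are linear functionals on $PL$. We also use the inclusion-exclusion principle for valuations on polytopes \cite[Theorem 6.2.3]{schneider}.

\begin{lemma}\label{L:mixed}
Let $\phi\in\cu_k$.

(1) The function $(g_1,\dots,g_k)\mapsto\phi[g_1P_1,\dots,g_kP_k]$ on $G^k$ is Borel. It is continuous at the identity if the $P_i$ lie in linearly independent subspaces.

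(2) If $\phi[P_1,\dots,P_k]=0$ whenever the $P_i$ lie in linearly independent subspaces, then $\phi=0$.

(3) If $k\geq 2$ and $p_1,p_2\in PL$ have disjoint supports, then $\phi[p_1,p_2,\dots,p_k]=0$.

(4) For each $(k-1)$-dimensional subspace $L$ there is $\phi_L\in\cu_1(L^\perp)$ such that for every basis $v_2,\dots,v_k$ of $L$
$$\phi[P,I_{v_2},\dots,I_{v_k}]=|v_2\wedge\dots\wedge v_k|\;\phi_L(P|L^\perp),$$
where $P|L^\perp$ is the orthogonal projection.
\end{lemma}
{\bf Proof.} (1) By (U), $\phi$ is continuous on the simplices of each fixed dimension. The space of tuples $(x_1,\dots,x_N)\in V^N$ is a finite union of semialgebraic sets, on each of which one abstract simplicial complex triangulates $\conv\{x_i\}$. So $\phi(\conv\{x_i\})$ is a Borel function, which gives the first assertion. For the second, note that a single $g$ close to the identity agrees with $g_i$ on the $i$-th subspace for every $i$.

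(2) Let $T$ be a simplex. Iterating Hadwiger's canonical simplex dissection \cite[Section 1.2.6]{hadwiger}, one writes $\phi((\lambda_1+\dots+\lambda_k)T)$ as a signed sum of terms $\phi(\sum\lambda_iT_i)$. Here the $T_i$ are simplices in independent subspaces and do not depend on the $\lambda_i$. Comparing the coefficients of $\lambda_1\cdots\lambda_k$ gives $\phi(T)=0$. Triangulation gives $\phi=0$.

(3) Passing to positive and negative parts, assume $p_1,p_2\ge0$. Choose a convex $h\in PL$ such that $h+p_1$ and $h+p_2$ are convex. Their minimum is $h$ and their maximum is $h+p_1+p_2$. Apply the valuation property of $P\mapsto\phi[P,P,p_3,\dots,p_k]$ and expand.

(4) Let $P'=P|v^\perp$. For large $\lambda$, one obtains $P+(\lambda+1)I_v$ from $P+\lambda I_v$ by cutting along $v^\perp$ and inserting the prism $P'+I_v$. So the polynomial $\phi(P+\lambda I_v)$ is affine in $\lambda$, with slope $\phi(P'+I_v)-\phi(P')$. By polarization, $\phi[P_1,\dots,P_{k-1},I_v]$ depends only on the $P_i|v^\perp$. Therefore $\phi[P,I_{v_2},\dots,I_{v_k}]$ is unchanged when a multiple of one $v_i$ is added to another. By homogeneity we may then pass to a fixed orthonormal basis of $L$, and project $P$ along its vectors in turn. \qed

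We call the $\phi_L$ the \emph{slices} of $\phi$. We shall need three more known results.

\begin{theorem}[Dixmier--Malliavin \cite{dm}]\label{T:DM}
Let $\pi$ be a continuous representation of a Lie group in a Fr\'echet space. Every smooth vector is a finite sum of vectors $\int\rho(g)\pi(g)\xi\,dg$, with $\rho$ smooth and compactly supported and $\xi$ a smooth vector.
\end{theorem}

\begin{theorem}[Peetre \cite{peetre}]\label{T:Peetre}
A linear map $C^\infty(S)\to C^\infty(S)$ which does not increase supports is a differential operator with smooth coefficients.
\end{theorem}

\begin{theorem}[Alesker {\cite[Theorem 5.2.1]{alesker-mfds}}]\label{T:Alesker}
Let $1\le k\le n-1$. Every $G$-smooth vector in the Banach space of continuous translation invariant $k$-homogeneous valuations on $\ck(V)$ has the form $\int_{N(K)}\omega$, with $\omega$ smooth, translation invariant and of bidegree $(k,m)$.
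\end{theorem}

\section{The case $k=1$.}\label{S:one}

In this section $n\ge2$. We write points of $X_1$ as $(v,u)$, where $v\in u^\perp$ is a unit vector up to sign. The measure on $X_1$ is the product of the Riemannian measures $du$ on $S$ and $dv$ on $\PP(u^\perp)$.

For $p\in PL$ let $j(p)$ be the function which assigns to each wall, that is, each $(n-1)$-dimensional cone of the fan of $p$, the jump of the normal derivative of $p$ across it. On the normal cone of an edge of $P$, the function $j(h_P)$ equals the length of the edge. A real $p$ is convex if and only if $j(p)\ge0$. The measure $\mu_p$ on $X_1$ is defined by linearity from (\ref{E:phi}).

For a function $h$ on $S$ put $D^2h=\nabla^2h+h\cdot\mathrm{Id}$. This is the Hessian of the $1$-homogeneous extension of $h$, restricted to $u^\perp$. Its trace is $(\Delta+d)h$, and the kernel of $\Delta+d$ consists of the linear functions. For $p\in PL$ the distribution $D^2p$ is the image on $S$ of the measure $v\otimes v\,\mu_p$. We introduce a smooth analogue of the pairs $(p,\mu_p)$:
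$$Y=\Big\{(h,\mu)\in C^\infty(S)\times C^\infty(X_1)\ \Big|\ \int_{\PP(u^\perp)}v\otimes v\;\mu(v,u)\,dv=D^2h(u)\Big\}.$$
For $y=(h,\mu)$ put $\|y\|=\|h\|_{C^2}+\|\mu\|_\infty$. The support of $y$ is the smallest closed subset of $S$ outside of which $h(u)$ and $\mu(\cdot,u)$ vanish.

Call $\nu\in C^\infty(X_1)$ \emph{null} if each $\nu(\cdot,u)$ is orthogonal to all quadratic forms; equivalently, $(0,\nu)\in Y$. For each $h$ there is a unique quadratic function $\kappa_h$ with $(h,\kappa_h)\in Y$, and $\kappa_h(\cdot,u)$ depends linearly on $D^2h(u)$. So each $y\in Y$ is uniquely
\begin{equation}\label{E:split}
y=(h,\kappa_h)+(0,\nu),\qquad\nu\text{ null}.
\end{equation}

Suppose that $f(v,u)=\la A(u)v,v\ra$ over an open set $\Omega\subset S$, with $A$ smooth and symmetric. Put $w_A=\dv\dv A+\tr A$. For $p\in PL$ and $(h,\mu)\in Y$ supported in $\Omega$, integration by parts gives
\begin{equation}\label{E:parts}
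\int f\,d\mu_p=\int_S p\,w_A,\qquad\int f\mu=\int_Sh\,w_A .
\end{equation}

\begin{lemma}\label{L:unique}
Let $\Omega\subset S$ be open. Fix a finite, possibly empty, family of hyperplanes, none of which is $u^\perp$ with $u\in\Omega$. Let $O$ be the set of $(v,u)\in X_1$ with $u\in\Omega$ and $v$ outside these hyperplanes. Call $p\in PL$ \emph{admissible for $O$} if $\supp p\subset\Omega$ and $\supp\mu_p\subset O$.

If $f\in C^\infty(O)$ and $\int f\,d\mu_p=0$ for all admissible $p$, then $f=\la Av,v\ra$ with $A$ smooth on $\Omega$ and $w_A=0$. In particular $\int_Of\mu=0$ for all $(h,\mu)\in Y$ supported in $\Omega$.
\end{lemma}
{\bf Proof.} Fix $u\in\Omega$ and put $F(v)=\hat f(v,u)$. We show that $F$ agrees with a quadratic form. This is trivial if $n=2$, so let $n\ge3$.

Take a basis $v_1,\dots,v_d$ of $u^\perp$ such that all $v_i$ and $v_i\pm v_j$, $i\neq j$, avoid the hyperplanes. The corresponding function $h_{gQ_t}-h_{gQ}$ is admissible for small $t$. So Lemma \ref{L:pyramid} gives
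$$\sum_{i<j}\big(F(v_i+v_j)+F(v_i-v_j)-2F(v_i)-2F(v_j)\big)=0 .$$
Multiply $v_3,\dots,v_d$ by $s$ and let $s\to0$. This shows that the term with $(i,j)=(1,2)$ vanishes. In it replace $v_2$ by $sv_2$, divide by $s^2$, and let $s\to0$. We get $2F(v_2)=d^2F_{v_1}(v_2,v_2)$ for a fixed $v_1$ and generic $v_2$, as required.

The form $A(u)$ is determined by the values of $f$ at finitely many generic directions, so it is smooth in $u$. By (\ref{E:parts}), $\int p\,w_A=0$ for admissible $p$. Every $p\in PL$ supported in $\Omega$ becomes admissible after a small generic rotation, so $\int p\,w_A=0$ for all such $p$. Hence $w_A=0$. \qed

Let $S_+=\{u\in S\,|\,u_n>0\}$ and $O_+=\{(v,u)\in X_1\,|\,u\in S_+,\ v_{n-1}\ne0\}$, where in these two formulas and in the next proof the subscripts denote coordinates. We identify $S_+$ with $\RR^d\times\{1\}$ by central projection, and write $x=(x',s)\in\RR^{d-1}\times\RR$. Then $O_+$ is the set of pairs consisting of a point of $\RR^d$ and a non-vertical affine hyperplane through it. The Heisenberg group $H$ of the maps
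$$(x',s)\mapsto(x'+a,\ s+\la b,x'\ra+c)$$
acts simply transitively on $O_+$. We identify $H$ with $O_+$ by means of the base point $(0,\{s=0\})$. Each $\eta\in H$ extends to a linear map of $V$. We embed $H$ in $G$ so that $\eta p=p\circ\eta^{-1}$.

\begin{lemma}\label{L:local}
Let $\ell\in\cu_1$ be non-negative on polytopes, let $\rho\in C_c^\infty(H)$, and put $\ell_\rho=\int_H\rho(\eta)\ell^\eta\,d\eta$. There is $f\in C^\infty(O_+)$ such that $\ell_\rho(p)=\int f\,d\mu_p$ for all $p$ admissible for $O_+$. If $\rho$ is a probability density supported in a fixed compact set, then $\int_{O_+}|f|\le C\|\ell\|$.
\end{lemma}
{\bf Proof.} \emph{Step 1: a positive extension.} Let $\mathcal W$ be the real span of the indicator functions of $(n-1)$-dimensional polyhedral cones, modulo sets of smaller dimension, with the pointwise order. The functional $j(p)\mapsto\ell(p)$ is well defined and positive on the subspace of all $j(p)$ with $p$ real. Since $j(I_v)$ is the indicator of $v^\perp$ for unit $v$, every element of $\mathcal W$ is majorized by an element of this subspace. By the M.~Riesz extension theorem, the functional has a positive extension $\lambda$ to $\mathcal W$.

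Let $Z\subset\RR^d$ be a non-vertical $(d-1)$-dimensional polytope, and let $v$ be a unit normal of the cone over $Z\times\{1\}$. Let $[Z]\in\mathcal W$ be the indicator of this cone divided by $|v_{n-1}|$. It corresponds to a unit jump of $\partial p/\partial s$ across $Z$. For admissible $p$ we can write $j(p)=\sum c_i[Z_i]$. Since $H$ commutes with $\partial/\partial s$, we then have $j(\eta p)=\sum c_i[\eta Z_i]$. For the same reason
\begin{equation}\label{E:bound}
0\le|v_{n-1}|\,\lambda[\eta Z]\le\ell^\eta(I_v).
\end{equation}

\emph{Step 2: an invariant integral.} The function $\eta\mapsto\lambda[\eta Z]$ is locally bounded, but it need not be measurable. Let $\Gamma\subset H$ be the cocompact lattice of elements with integral $a,b,c$. The group $H$ is nilpotent, hence amenable as a discrete group. So there is an $H$-invariant mean on all bounded functions on $\Gamma\backslash H$. Summing over $\Gamma$ and applying the mean, we get a positive right invariant functional $\mathcal I$ on all bounded functions on $H$ with compact support. By uniqueness of Haar measure, we can normalize $\mathcal I$ to be the Haar integral on continuous functions.

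For $\theta\in C_c(H)$ put $M_Z(\theta)=\mathcal I\big(\eta\mapsto\theta(\eta)\lambda[\eta Z]\big)$. Then $M_Z$ is a positive Radon measure on $H$. It is additive under dissections of $Z$ and monotone in $Z$. Moreover
\begin{equation}\label{E:MZ}
M_{\zeta Z}(\theta)=M_Z\big(\theta(\,\cdot\,\zeta^{-1})\big)\quad(\zeta\in H),\qquad \ell_\rho(p)=\sum c_iM_{Z_i}(\rho).
\end{equation}
The second equality holds because $\eta\mapsto\ell(\eta p)$ is continuous.

\emph{Step 3: the density.} Let $K_N=[0,1/N]^{d-1}\times\{0\}$. The cube $K_1$ is tiled by $N^{d-1}$ cubes $\zeta K_N$, with $\zeta$ in a fixed compact set. By (\ref{E:MZ}) the measures $N^{d-1}M_{K_N}$ are therefore uniformly bounded on each compact set. Pass to a subsequence which converges vaguely to a measure $M$. Along it
$$N^{d-1}M_{\zeta K_N}(\rho)\to r(\zeta):=\int\rho(\eta\zeta^{-1})\,dM(\eta),$$
locally uniformly in $\zeta$ by equicontinuity. The function $r$ is smooth on $H=O_+$.

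Tile the affine hull $\Pi$ of $Z$ by cells $\zeta K_N$. For $\rho\ge0$, the number $M_Z(\rho)$ lies between the sums of $M_{\zeta K_N}(\rho)$ over the cells contained in $Z$ and over the cells meeting $Z$. In the limit,
$$M_Z(\rho)=\int_Zr(x,\Pi)\,dx' .$$
By linearity this holds for all $\rho$. Multiplying $r$ by a smooth positive factor, we obtain $f\in C^\infty(O_+)$ such that $\int_Z f(v,u)\,du=|v_{n-1}|M_Z(\rho)$, where $Z$ is now viewed in $S_+$. By (\ref{E:MZ}) this $f$ represents $\ell_\rho$.

If $\rho$ is a probability density, then $f\ge0$. Exhausting a hyperplane by polytopes $Z$ and using (\ref{E:bound}), we get $\int_{S_+\cap v^\perp}f(v,u)\,du\le C\|\ell\|$. It remains to integrate over $v$. \qed

\begin{proposition}\label{P:one}
Every $\ell\in\cu_1^\infty$ equals $\phi_f$ for a unique smooth $f$ of the form $f(v,u)=\nu(v,u)+a(u)$, where $\nu$ is null and $a$ is orthogonal to the linear functions. The map $\ell\mapsto f$ is continuous from $\cu_1^\infty$ to $C^\infty(X_1)$.
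\end{proposition}
{\bf Proof.} We have $|\ell(P)|\le C\|\ell\|V_1(P)$ for all $\ell\in\cu_1$. So $\cu_1$ is spanned by its non-negative elements. Apply Theorem \ref{T:DM} to the group $H$, and then Lemma \ref{L:local}. This gives a smooth function on $O_+$ which represents $\ell$ on admissible $p$. In the same way we get a function $f_O$ on every rotated copy $O$ of $O_+$.

By Lemma \ref{L:unique}, $f_O-f_{O'}$ is the restriction of a smooth quadratic function over the intersection of the two hemispheres. The copies with a given hemisphere cover all flags over it. So each $f_O$ extends smoothly to all flags over its hemisphere. Using small generic rotations, we see that it represents $\ell$ on all $p$ supported in that hemisphere.

The null components of the $f_O$ agree on overlaps, and so define a null function $\nu$ on $X_1$. By (\ref{E:parts}), each hemisphere carries a smooth function $w$ such that
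$$\ell(p)-\phi_\nu(p)=\int_Sp\,w$$
for $p$ supported in it. These functions agree on overlaps. Since $PL$ is spanned by elements with small supports, the formula holds for all $p$. In particular $w$ is orthogonal to the linear functions. So $w=(\Delta+d)a$ with $a$ smooth and orthogonal to the linear functions, and $\int p\,w=\phi_a(p)$ by (\ref{E:parts}).

Uniqueness follows from Lemma \ref{L:unique}, and continuity from the open mapping theorem. \qed

This proves Theorem \ref{T:smooth} for $k=1$. We call this $f$ the \emph{density} of $\ell$, and for $y=(h,\mu)\in Y$ we put
$$\ell(y)=\int_{X_1}f\mu .$$
By Lemma \ref{L:unique}, any smooth $f$ with $\phi_f=\ell$ gives the same value.

\begin{lemma}\label{L:estimate}
Let $\ell\in\cu_1^\infty$.

(1) If $\ell$ vanishes on all $p\in PL$ supported in an open set $\Omega$, then it vanishes on all $y\in Y$ supported in $\Omega$.

(2) $|\ell(y)|\le C\|\ell\|\,\|y\|$, where $C$ depends only on $n$.
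\end{lemma}
{\bf Proof.} Part (1) is contained in Lemma \ref{L:unique}. In (2) we may assume that $\ell$ is real and, after adding $C\|\ell\|V_1$, non-negative. Applying a partition of unity to $h$ and $\nu$ in (\ref{E:split}) and rotating, we may assume that $y$ is supported in $S_+$.

Let $\rho$ run through an approximate identity on $H$. By (\ref{E:action}), $\ell_\rho\in\cu_1^\infty$ and $\ell_\rho(y)\to\ell(y)$. By Lemma \ref{L:unique}, $\ell_\rho(y)$ can be computed with the function of Lemma \ref{L:local}. Hence $|\ell_\rho(y)|\le C\|\ell\|\|\mu\|_\infty$. \qed

For $\rho\in C_c^\infty(G)$ and $p\in PL$ put
$$\rho*p=\int_G\rho(g)\,(gp,\mu_{gp})\,dg .$$
Both components are smooth, by (\ref{E:action}) and the transitivity of $G$ on $S$ and $X_1$. So $\rho*p\in Y$, and $\ell(\rho*p)=\int\rho(g)\ell(gp)\,dg$. Let $Y'$ be the span of these elements.

\begin{lemma}\label{L:dense}
$Y'$ is dense in $Y$ in the $C^\infty$ topology.
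\end{lemma}
{\bf Proof.} Let $T$ be a continuous functional on $Y$ which vanishes on $Y'$. It vanishes on $(h,0)$ for linear $h$. Modulo linear functions, $h$ is recovered continuously from $(\Delta+d)h=\int\mu\,dv$. So $T$ is given by a distribution on $X_1$ applied to $\mu$.

Convolving this distribution with a smooth function on $SO(n)$ gives $f\in C^\infty(X_1)$ which still annihilates $Y'$. Then $\phi_f=0$, so $f$ annihilates $Y$ by Lemma \ref{L:unique}. Letting the smooth function tend to the Dirac measure, we get $T=0$. \qed

The group $G$ acts smoothly on pairs $(h,\mu)$, where the action on $\mu$ is dual to (\ref{E:action}). It preserves $Y'$, and hence also $Y$.

\section{The case $k\ge2$.}\label{S:higher}

Let $2\le k\le n-1$ and $\phi\in\cu_k^\infty$. We first find $f$ such that all slices of $\phi-\phi_f$ extend. Then we show that a smooth valuation with this property extends.

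\begin{proposition}\label{P:Phi}
There is a symmetric $k$-linear form $\Phi$ on $Y$ such that $|\Phi(y_1,\dots,y_k)|\le C\|\phi\|\prod\|y_i\|$ and
\begin{equation}\label{E:Phi}
\Phi(\rho_1*p_1,\dots,\rho_k*p_k)=\int_{G^k}\phi[g_1p_1,\dots,g_kp_k]\prod_i\rho_i(g_i)\,dg_i .
\end{equation}
For fixed $y_2,\dots,y_k$ the functional $\Phi(\cdot,y_2,\dots,y_k)$ is given by an element of $\cu_1^\infty$. The form vanishes if two of its arguments have disjoint supports.
\end{proposition}
{\bf Proof.} The integral exists by Lemma \ref{L:mixed}(1). Put
$$\ell(p)=\int\phi[p,g_2p_2,\dots,g_kp_k]\prod_{i\ge2}\rho_i(g_i)\,dg_i .$$
Then $\ell^g$ is given by the same formula with $\phi^g$ in place of $\phi$ and $\rho_i(gg_i)$ in place of $\rho_i(g_i)$. Hence $\ell\in\cu_1^\infty$, and the right side of (\ref{E:Phi}) equals $\ell(\rho_1*p_1)$. So it respects all linear relations among the elements $\rho_1*p_1$ of $Y$. By symmetry, (\ref{E:Phi}) defines a $k$-linear form on $Y'$.

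Let $\mathcal A$ be the set of all $\rho*h_P$, where $P\subset B$ and $\rho$ is a probability density supported in $\{\|g\|\le2\}$. On $\mathcal A^k$ we have $|\Phi|\le C\|\phi\|$. For every $\ell\in\cu_1^\infty$, approximate identities give $\|\ell\|\le\sup_{\mathcal A}|\ell|$. So $|\ell(y)|\le C\|y\|\sup_{\mathcal A}|\ell|$ by Lemma \ref{L:estimate}(2). Applying this in one variable after another yields the bound on $\Phi$. It also shows that the valuation $\ell=\ell(\phi;y_2,\dots,y_k)$ which represents $\Phi(\cdot,y_2,\dots,y_k)$ has norm at most $C\|\phi\|\prod_{i\ge2}\|y_i\|$.

By Lemma \ref{L:dense}, both $\Phi$ and $\ell(\phi;\cdot)$ extend by continuity to $Y$. The identity
$$\ell(\phi;y_2,\dots,y_k)^g=\ell(\phi^g;g^{-1}y_2,\dots,g^{-1}y_k)$$
persists. Its right side is a bounded multilinear function of arguments which are smooth in $g$, so $\ell\in\cu_1^\infty$. By Lemma \ref{L:estimate}(2), $\ell$ still represents $\Phi(\cdot,y_2,\dots,y_k)$.

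Finally, let $y_1,y_2$ be supported in disjoint open sets $\Omega_1,\Omega_2$. We may assume that $y_3,\dots,y_k\in Y'$. By Lemma \ref{L:mixed}(3), $\Phi(\rho_1*p_1,\rho_2*p_2,y_3,\dots,y_k)=0$ if $gp_i$ is supported in $\Omega_i$ for all $g\in\supp\rho_i$, $i=1,2$. Let $\rho_1$ tend to the Dirac measure and apply Lemma \ref{L:estimate}(1). This allows us to replace $\rho_1*p_1$ by $y_1$. In the same way we then replace $\rho_2*p_2$ by $y_2$. \qed

The map $\phi\mapsto\phi_L$ is continuous from $\cu_k^\infty$ to $\cu_1^\infty(L^\perp)$. Let $f_L$ be the density of $\phi_L$. For $g\in O(n)$, the function $f_{gL}(gv,gu)$ is the density of $(\phi^g)_L$. So, by Proposition \ref{P:one}, $f_L(v,u)$ is smooth in $(L,v,u)$.

For $u\in S$ and independent $v_1,\dots,v_k\in u^\perp$ put
$$b_j(u;v_1,\dots,v_k)=|v_1\wedge\dots\wedge v_k|^2f_{L_j}(\bar v_j,u).$$
Here $L_j$ is the span of the $v_i$ with $i\ne j$, and $\bar v_j$ is the normalized projection of $v_j$ to $L_j^\perp$. For dependent vectors put $b_j=0$. On unit vectors the first derivatives of $L_j$ and $\bar v_j$ are $O(|v_1\wedge\dots\wedge v_k|^{-1})$. Hence $b_j$ is continuous, and it is of class $C^1$ in $(v_1,\dots,v_k)$.

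\begin{lemma}\label{L:formula}
For null $\nu$ and $y_i=(h_i,\mu_i)\in Y$,
\begin{multline}\label{E:formula}
\Phi((0,\nu),y_2,\dots,y_k)\\
=\int_S\int_{\PP(u^\perp)^k}b_1(u;v_1,\dots,v_k)\,\nu(v_1,u)\prod_{i\ge2}\mu_i(v_i,u)\,dv_1\cdots dv_k\,du .
\end{multline}
\end{lemma}
{\bf Proof.} \emph{Step 1: the dependence on the $\mu_i$ is pointwise.} Fix $\nu$. By Proposition \ref{P:Phi} there is a smooth function $R(y_2,\dots,y_k)$ on $S$ such that
$$\Phi((0,\chi\nu),y_2,\dots,y_k)=\int_S\chi\,R(y_2,\dots,y_k)\qquad\text{for all }\chi\in C^\infty(S).$$
Fix $y_3,\dots,y_k$ and write $R(y)$ for $R(y,y_3,\dots,y_k)$. Then $\supp R(y)\subset\supp y$ and $\|R(y)\|_{L^1}\le C\|y\|$.

By Theorem \ref{T:Peetre}, the maps $h\mapsto R(h,\kappa_h)$ and $a\mapsto R(0,a\nu')$, for null $\nu'$, are differential operators on $S$. Testing the $L^1$ bound on rapidly oscillating functions shows that the first has order at most two and the second has order zero.

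The first operator kills linear functions, so its value at $u$ depends only on $D^2h(u)$. For the second we get $R(0,a\nu')=aR(0,\nu')$. If a null function vanishes on the fiber over $u$, then near $u$ it is a finite sum $\sum a_j\nu_j$ with $a_j(u)=0$ and $\nu_j$ null. (Apply Hadamard's lemma in an orthonormal frame.) So $R(0,\nu')(u)$ depends only on $\nu'(\cdot,u)$. By (\ref{E:split}) and symmetry, $R(y_2,\dots,y_k)(u)$ depends only on the functions $\mu_i(\cdot,u)$.

\emph{Step 2: averages of segments.} For $a\in C^\infty(\PP(V))$ put $z_a=\int(h_{I_v},\mu_{I_v})\,a(v)\,dv$. This element has the form $\rho*h_I$ for a segment $I$, and its second component is $\mu(v,u)=a(v)$. Every smooth function on a given $\PP(u^\perp)$ is the restriction of some $a$. By Step 1 it therefore suffices to prove (\ref{E:formula}) for $y_i=z_{a_i}$ and all null $\nu$.

In this case, by Lemma \ref{L:mixed}(4), $\Phi(\cdot,y_2,\dots,y_k)$ is represented by
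$$\ell(P)=\int_{\PP(V)^{k-1}}|v_2\wedge\dots\wedge v_k|\,\phi_{L}(P|L^\perp)\prod_{i\ge2}a_i(v_i)\,dv_i ,$$
where $L$ is the span of $v_2,\dots,v_k$. For almost all $L$, the walls of $h_P|_{L^\perp}$ are the transversal intersections of $L^\perp$ with the walls of $h_P$. Let $e$ be an edge of $P$ with unit direction $v_1$, and put $J=|v_1\wedge\dots\wedge v_k|$. The projection of $e$ has length $\vol_1(e)J/|v_2\wedge\dots\wedge v_k|$. So $e$ contributes
$$\vol_1(e)\int_{\PP(V)^{k-1}}\int_{\gamma_e\cap L^\perp}J\,f_L(\bar v_1,u)\,du\prod_{i\ge2}a_i(v_i)\,dv_i .$$

On its zero set, the map $(u,v_2,\dots,v_k)\mapsto(\la u,v_i\ra)_{i\ge2}$ has Jacobian $J$ with respect to $u\in S\cap v_1^\perp$, and Jacobian $1$ with respect to $(v_2,\dots,v_k)$. By the coarea formula, changing the order of integration produces one more factor $J$. Thus $\ell=\phi_{f'}$, where
$$f'(v_1,u)=\int_{\PP(u^\perp)^{k-1}}b_1(u;v_1,\dots,v_k)\prod_{i\ge2}a_i(v_i)\,dv_i .$$
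By Theorem \ref{T:flag}, the continuous function $f'$ differs from the density of $\ell$ by a quadratic function. Hence $\ell(0,\nu)=\int f'\nu$, which is (\ref{E:formula}). \qed

Let $\mathcal E\subset\cu_k$ be the subspace of valuations all of whose slices extend. By Lemma \ref{L:mixed}(4), $\psi\in\mathcal E$ if and only if $\psi[\,\cdot\,,I_{v_2},\dots,I_{v_k}]$ extends for all independent $v_2,\dots,v_k$. So $\mathcal E$ is closed and $G$-invariant.

\begin{proposition}\label{P:correct}
There is $f\in C^\infty(X_k)$ such that $\phi-\phi_f\in\mathcal E$.
\end{proposition}
{\bf Proof.} It suffices to find a continuous $f$. Indeed, by Theorem \ref{T:DM} we have $\phi=\sum_i\int\rho_i(g)\psi_i^g\,dg$ with $\psi_i\in\cu_k^\infty$. If the continuous function $f_i$ works for $\psi_i$, then the smooth function $\sum_i\int\rho_i(g)f_i^g\,dg$ works for $\phi$.

Fix $u$ and put $W=u^\perp$. All constructions below are continuous in $u$. We identify functions on $\PP(W)^k$ with functions on $W^k$ which are even and $2$-homogeneous in each variable. Call such a function \emph{multiquadratic} if it is a quadratic form in each variable.

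\emph{Step 1: gluing the $b_j$.} Let $\pi_j$ be the $L^2$-orthogonal projection onto quadratic forms in the $j$-th variable. These projections commute. Apply (\ref{E:formula}) with a second argument of the form $(0,\nu')$. The symmetry of $\Phi$ then gives
$$(1-\pi_i)(1-\pi_j)(b_i-b_j)=0 .$$
Put $F=\sum_j\pi_1\cdots\pi_{j-1}(1-\pi_j)b_j$. This function is of class $C^1$, and
$$(1-\pi_i)F=\sum_{j\le i}\pi_1\cdots\pi_{j-1}(1-\pi_j)(1-\pi_i)b_i=(1-\pi_i)b_i .$$
So $F-b_i$ is a quadratic form in $v_i$, for every $i$.

Let $E\subset W$ have dimension $k$. On $E^k$ the function $b_i$ is itself a quadratic form in $v_i$: it is the squared determinant times a factor independent of $v_i$. Hence $F$ is multiquadratic on each $E^k$.

\emph{Step 2: polarization.} For $i\ne j$ let $\partial_{ij}$ be the derivative in the variable $v_j$ in the direction $v_i$. These operators act on the functions on $W^k$ which are polynomial on each $E^k$. Since $F$ has the same degree in $v_i$ and $v_j$, we have $\partial_{ji}\partial_{ij}F=\partial_{ij}\partial_{ji}F$. We claim that this function is multiquadratic on all of $W^k$.

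Write $F-b_j=\sum_\alpha q_\alpha(v_j,v_j)c_\alpha$. Here the $q_\alpha$ are a basis of the symmetric bilinear forms on $W$, and the $c_\alpha$ are $C^1$ functions of the other variables. Since $\partial_{ij}b_j=0$, we get
$$\partial_{ji}\partial_{ij}F=2\sum_\alpha\big(q_\alpha(v_j,v_j)\,c_\alpha+q_\alpha(v_i,v_j)\,\partial_{ji}c_\alpha\big),$$
which is a quadratic form in $v_j$. Exchanging $i$ and $j$ gives the same in $v_i$. For $l\ne i,j$, both operators kill $b_l$ and do not involve $v_l$. Since $F-b_l$ is a quadratic form in $v_l$, so is $\partial_{ji}\partial_{ij}F$. This proves the claim.

\emph{Step 3: projection to invariants.} Let $\mathcal C=\sum_{i\ne j}\partial_{ji}\partial_{ij}$. For the Fischer inner product on polynomials on $E^k$, the adjoint of $\partial_{ij}$ is $\partial_{ji}$. So $\mathcal C$ is diagonalizable on the multiquadratic functions on $E^k$. Its kernel there consists of the $SL_k$-invariants, that is, of the multiples of the squared determinant. The projection to this kernel is $\theta(\mathcal C)$, for a polynomial $\theta$ which depends only on $k$ and has $\theta(0)=1$. Therefore
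$$\theta(\mathcal C)F=|v_1\wedge\dots\wedge v_k|^2f(E,u)\quad\text{on }E^k$$
for some $f\in C(X_k)$.

By Step 2, $\mathcal CF$ is multiquadratic on $W^k$. Hence so is $\theta(\mathcal C)F-F$, and $\theta(\mathcal C)F-b_1$ is a quadratic form in $v_1$. This means that for each $L$ the function
$$f(L+\RR v,u)-f_L(v,u)$$
on the flags of $L^\perp$ is quadratic. Evaluating $\phi_f$ on the sum of a polytope in $L^\perp$ and a box in $L$ shows that the slice $(\phi_f)_L$ is given by the function $f(L+\RR v,u)$. So $(\phi-\phi_f)_L$ extends, by Lemma \ref{L:forms}. \qed

\begin{proposition}\label{P:extend}
Every $\phi\in\cu_k^\infty\cap\mathcal E$ extends.
\end{proposition}
{\bf Proof.} By Theorem \ref{T:flag} all the $f_L$ are quadratic. So $b_1$ is a quadratic form in $v_1$, and (\ref{E:formula}) vanishes. Thus $\Phi$ depends only on the first components $h_i$ of its arguments. It is continuous in their $C^2$ norms, and it vanishes if one of them is linear. By Proposition \ref{P:one} and (\ref{E:parts}),
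$$\Phi(h_1,\dots,h_k)=\int_Sh_1\,w(h_2,\dots,h_k)$$
with $w(h_2,\dots,h_k)$ smooth.

Every smooth support function of a body in $B$ is a $C^2$ limit of first components of elements of the set $\mathcal A$ from the proof of Proposition \ref{P:Phi}. Hence
\begin{equation}\label{E:convexbound}
|\Phi(h_{K_1},\dots,h_{K_k})|\le C\quad\text{for all }K_i\subset B\text{ with smooth }h_{K_i}.
\end{equation}

\emph{Step 1: the order of $w$.} Fix $h_3,\dots,h_k$. By Proposition \ref{P:Phi} and Theorem \ref{T:Peetre}, $\mathcal Dh=w(h,h_3,\dots,h_k)$ is a differential operator. It equals its transpose, so its order $r$ is even. Suppose that $r\ge4$.

Choose $u_0\in S$ and a unit $v\perp u_0$ such that the principal symbol $\sigma(u_0,v)$ is not zero. Choose a real cutoff function $\chi$ near $u_0$ with $\int_{S\cap v^\perp}\chi^2\sigma(u,v)\,du\ne0$. Choose a non-zero real $\beta\in C_c^\infty(-1,1)$. Put $l(u)=\la u,v\ra$ and $h_\eps=\eps\chi\,\beta(l/\eps)$. Then
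$$\int_Sh_\eps\,\mathcal Dh_\eps=\eps^{3-r}\Big(\pm\int_\RR(\beta^{(r/2)})^2\cdot\int_{S\cap v^\perp}\chi^2\sigma(u,v)\,du+o(1)\Big),$$
which is unbounded as $\eps\to0$.

On the other hand, $D^2h_\eps=\eps^{-1}\chi\beta''(l/\eps)\nabla l\otimes\nabla l+O(1)$. The function $s_\eps=\sqrt{l^2+\eps^2}$ on $S$ is the support function of an ellipsoid, and $D^2s_\eps\ge2^{-3/2}\eps^{-1}\nabla l\otimes\nabla l$ where $|l|\le\eps$. So for a constant $c$ independent of $\eps$, both $c(1+s_\eps)$ and $c(1+s_\eps)+h_\eps$ are support functions, and they are uniformly bounded. The fixed functions $h_3,\dots,h_k$ are linear combinations of smooth support functions. This contradicts (\ref{E:convexbound}). Hence $r\le2$.

Since $w$ kills linear functions, it follows that
$$w(h_2,\dots,h_k)(u)=\tau_u(D^2h_2,\dots,D^2h_k),$$
where $\tau_u$ is a symmetric multilinear form on $\mathrm{Sym}^2u^\perp$ which is smooth in $u$.

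\emph{Step 2: $\tau$ is a combination of minors.} The argument is the one familiar from the theory of null Lagrangians \cite{bco}. Let $k\ge3$. We have $\mathcal Dh=\la M,D^2h\ra$ with $M=\tau(\cdot,D^2h_3,\dots,D^2h_k)$. Comparing the first order terms of $\mathcal D$ and of its transpose gives $\dv M=0$. Evaluate this at $u$ for $h_3=\la\cdot,\xi\ra^3$ with $\xi\perp u$. We obtain
$$\tau_u(\xi\otimes\xi'+\xi'\otimes\xi,\ \xi\otimes\xi,\ \dots)=0\qquad\text{for all }\xi,\xi'\in u^\perp .$$
So the polynomial $\tau_u(v_2\otimes v_2,\dots,v_k\otimes v_k)$ is killed by all $\partial_{ij}$, that is, it is $SL_{k-1}$-invariant. Hence it equals $\la A(u)z,z\ra$, where $z=v_2\wedge\dots\wedge v_k$ and $A$ is a smooth field of symmetric endomorphisms of $\wedge^{k-1}u^\perp$. For $k=2$ this conclusion is trivial. Diagonalizing $D^2h$ gives
$$w(h,\dots,h)=(k-1)!\,\tr\big(A\circ\wedge^{k-1}D^2h\big).$$

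\emph{Step 3: the extension.} Let $\omega_A$ be the form (\ref{E:omega}), now of bidegree $(k-1,n-k)$, and put
$$\Psi(K)=\frac1k\int_{N(K)}\la x,u\ra\,\omega_A .$$
This is a continuous valuation on $\ck(V)$. If $h_K$ is smooth, then $N(K)$ is parametrized by $u\mapsto(x(u),u)$, where $x(u)$ is the gradient of $h_K$ in $V$. Here $\la x,u\ra=h_K$ and $dx=D^2h_K\,du$. Therefore
$$k!\,\Psi(K)=\Phi(h_K,\dots,h_K).$$
By density, $\Psi$ is translation invariant and $k$-homogeneous. By polarization, $\Psi[K_1,\dots,K_k]=\Phi(h_{K_1},\dots,h_{K_k})$ whenever the $h_{K_i}$ are smooth.

Let $P_1,\dots,P_k$ be polytopes in linearly independent subspaces. Let $h_{K_i}$ be the first component of $\rho*h_{P_i}$, where $\rho$ runs through an approximate identity on $G$. Then $K_i\to P_i$, so $\Psi[K_1,\dots,K_k]\to\Psi[P_1,\dots,P_k]$. By (\ref{E:Phi}) and Lemma \ref{L:mixed}(1), the same numbers tend to $\phi[P_1,\dots,P_k]$. Lemma \ref{L:mixed}(2) now gives $\phi=\Psi$ on $\cp(V)$. \qed

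{\bf Proof of Theorem \ref{T:smooth}.} We saw in Section \ref{S:flag} that $\phi_f\in\cu_k^\infty$ for smooth $f$. For $k=1$ the converse is Proposition \ref{P:one}. Let $k\ge2$ and $\phi\in\cu_k^\infty$. By Propositions \ref{P:correct} and \ref{P:extend} there is a smooth $f$ such that $\phi-\phi_f$ extends. Extension preserves the norm, so the extended valuation is $G$-smooth. By Theorem \ref{T:Alesker} and Lemma \ref{L:forms}, $\phi-\phi_f=\phi_{f'}$ for a smooth $f'$. Thus $\phi=\phi_{f+f'}$. The last assertion holds because smooth vectors are dense in every continuous Banach representation of $G$. \qed

\end{document}
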